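\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\mem}{mem}

\title{Annotating Sparse Data Streams with a Single Sum-Check}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the annotated data stream model, a verifier with little memory computes a
function of a stream with help from an untrusted prover. Chakrabarti, Cormode,
Goyal and Thaler showed that, for exact frequency moments, the annotation and the
memory can both be sublinear in the number $m$ of items with non-zero frequency,
even when the prover cannot see the future. Up to logarithmic factors, memory
$c_v$ suffices with annotation $m/\sqrt{c_v}$. Their prover repairs a hash
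function by listing the colliding items and their frequencies, and a multi-stage
sub-protocol then audits the list.

We give a simpler proof of this theorem, with no list and no audit. After the
stream, the prover assembles a two-level perfect hash function from pieces
announced before it. One sum-check then certifies both the hash function and the
answer. We recover the original bounds for all parameter values, including all
logarithmic factors, and save a factor of $\log_{c_v}m$ in both costs when
$\log^4 m\le c_v\le m$. We also prove the accompanying lower bound by a direct
counting argument.
\end{abstract}

\section{Introduction}

Consider a client who sends a long stream of records to a server and later asks
for an exact statistic of them. She cannot afford to keep the records, and she
does not trust the server. \emph{Annotated data streams}~\cite{CCMT} model this
situation. The client, or \emph{verifier}, reads the stream once in small space.
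The server, or \emph{prover}, adds a proof that she reads in the same way.

For frequency moments over a universe of size $n$, algebraic schemes make the
product of proof length and space roughly $n$. This is of little use when only
$m\ll n$ items are present. The main theorem of Chakrabarti, Cormode, Goyal and
Thaler~\cite[Theorem~5.1]{CCGT} gives an online scheme whose costs are sublinear
in $m$ and only logarithmic in $n$, together with a lower bound. This paper gives
a short, self-contained proof of that theorem.

\subsection{Related Work}

Aaronson and Wigderson~\cite{AW} adapted the sum-check technique of Lund et
al.~\cite{LFKN} to Merlin--Arthur communication. Chakrabarti, Cormode, McGregor
and Thaler~\cite{CCMT} turned their protocol into streaming schemes for dense
inputs. Thaler~\cite{Thaler} surveys the area. More recently, Ghosh~\cite{Ghosh}
simplified the dense schemes for general frequency-based functions, and Ghosh and
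Shah~\cite{GS} sharpened the lower bound of~\cite{CCGT} for the sparse index
problem.

The closest work is~\cite{CCGT} itself, and we know of no other proof of its upper
bound. There the prover hashes the universe down, and afterwards lists the items
that collided, with their claimed frequencies. The verifier deletes these items,
runs an \textsc{Injection} scheme to test that no collision remains, and runs a
dense scheme on what is left. The main difficulty is to check the list. This is
done by a \textsc{MultiIndex} scheme with $O(\log_{c_v}m)$ stages, each of which
runs two further schemes, \textsc{SubInjection} and \textsc{Sub}$F_2$. We keep three
ideas from that paper: the prover picks the hash functions, a variance detects
collisions, and an indicator vector supplied after the stream restricts a
sum-check. The variance test for a single bucket was used earlier by
Ganguly~\cite{Ganguly}.

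Our hash function is also classical. Two-level perfect hashing is due to Fredman,
Koml\'os and Szemer\'edi~\cite{FKS}. The device of sharing a few second-level
functions among all groups, and recording a short index for each group, comes from
work on compact perfect hash functions~\cite{SvEB,SS,BBD}. Our contribution is the
observation that such a function can be \emph{chosen after the stream has passed},
and that this removes the need for the list.

\subsection{Overview of Results and Techniques}

\textbf{Section~\ref{sec:scheme}} states the theorem and gives the scheme, which
rests on two ideas.
\begin{enumerate}
\item A first hash function splits the items into small groups, and the verifier
sketches every group under each of $O(\log m)$ second-level functions. After the
stream, the prover names a collision-free second-level function for each group.
Whatever he names, the result is a genuine function on the universe, applied to
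the unaltered stream. So the only thing to verify about it is injectivity.
\item We add a large collision penalty to the frequency moment of the hashed
stream. The total is a sum of low-degree terms, so one sum-check computes it. If it
is small, then it is the true frequency moment.
\end{enumerate}
The only price is that the first hash function is $O(\log m)$-wise independent,
whereas~\cite{CCGT} needs only pairwise independence.

\medskip\noindent
\textbf{Section~\ref{sec:lower}} proves the lower bound. The original proof passes
through the sparse and dense index problems and invokes a known bound for the
latter. We apply the repetition argument behind such bounds~\cite{Klauck,CCMT}
directly to the verifier's memory.

\section{Models, Notation, and Terminology}\label{sec:models}

We use the model of~\cite{CCGT}. Write $[n]=\{0,\dots,n-1\}$. Logarithms are
binary unless a base is shown.

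\paragraph{Streams.}
A stream is a sequence of updates $(i,\delta)\in[n]\times\mathbb{Z}$, each adding
$\delta$ to the \emph{frequency} of item $i$. In the \emph{strict turnstile} model,
frequencies never become negative. Let $f_i$ be the final frequency of $i$, and let
$F_k=\sum_i f_i^k$. The stream has \emph{sparsity} $m$ if its support
$\{i:f_i\ne0\}$ has at most $m$ elements, where $2\le m\le n$. As in~\cite{CCGT},
the parameters are known in advance and a frequency fits in $O(\log n)$ bits. We
may therefore fix a positive integer $B=n^{O(1)}$ with $\sum_i f_i\le B$.

\paragraph{Online Schemes.}
A prover $P$ inserts annotation before, between and after the updates. He may toss
coins, but each piece of annotation may depend only on the updates that precede
it. A verifier $V$, with access to a private random string, reads the annotated
stream once and then outputs a value or rejects. The pair is an \emph{online
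$(c_a,c_v)$-scheme} for a function $F$ if $P$ sends $O(c_a)$ bits, $V$ uses
$O(c_v)$ bits of memory, and the following hold for every stream.
\begin{enumerate}
\item \emph{Completeness.} With $P$'s annotation, $V$ outputs the value of $F$ with
probability at least $2/3$ over the coins of both parties.
\item \emph{Soundness.} With any fixed annotation, $V$ outputs a wrong value with
probability at most $1/3$.
\end{enumerate}
Both costs are taken to be at least $1$. Our verifiers reject annotation that does
not have the prescribed format.

\paragraph{Hash Functions.}
A random function is \emph{$t$-wise independent} if its values at any $t$ or fewer
distinct points are independent and uniform. Let $r\le n^{O(1)}$ be a power of two.
We obtain such a function from $[n]$ to $[r]$ in the standard way~\cite{WC}: evaluate
a random polynomial of degree less than $t$ over the smallest binary field of size
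at least $\max(n,r)$, and keep $\log r$ bits of the value. The function can be
described and evaluated with $O(t\log n)$ bits.

\section{An Online Scheme for Frequency Moments}\label{sec:scheme}

\begin{theorem}[{\cite[Theorem~5.1]{CCGT}}]\label{thm:main}
Let $k\ge1$ be an integer, and consider strict turnstile streams of sparsity $m$
over $[n]$.
\begin{enumerate}
\item[(a)] For every $c_v>1$, the moment $F_k$ has an online
$(k^2mc_v^{-1/2}\log n\,\log_{c_v}m,\ kc_v\log n\,\log_{c_v}m)$-scheme.
\item[(b)] If $k\ge2$, then every online $(c_a,c_v)$-scheme for $F_k$ with
$c_a\ge\log n$ has $c_ac_v=\Omega(m\log(n/m))$.
\end{enumerate}
\end{theorem}

The condition $k\ge2$ is implicit in~\cite{CCGT}, since one counter computes $F_1$.
In the main range $2\le c_v\le m$, we prove (a) with $\log_{c_v}m$ replaced in both
costs by
\[
  \mu=1+c_v^{-1/4}\log m .
\]
This suffices: $\log_{c_v}m\ge1$ and $\log c_v=O(c_v^{1/4})$, so
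$\mu=O(\log_{c_v}m)$. It is also a slight improvement, because $\mu\le2$ once
$c_v\ge\log^4m$.

\subsection{Background: The Sum-Check Scheme}

We use the following standard scheme~\cite{AW,CCMT} once, and include its proof.

\begin{proposition}\label{prop:sum}
Let $\Phi$ be an integer polynomial in four variables of total degree at most $d$,
where $d\ge1$. Suppose a stream of additive updates defines
$z,u,v,w\in\mathbb{Z}^R$, and $T=\sum_e\Phi(z_e,u_e,v_e,w_e)$ is known to lie in
$[0,U]$. Let $\alpha,\beta$ be positive integers with $\alpha\beta\ge R$, and let
$q>U+3d\alpha$ be prime. Then $T$ has a $(d\alpha\log q,\ \beta\log q)$-scheme in
which all annotation follows the stream and the honest prover always succeeds.
\end{proposition}

\begin{proof}
The constant term of $\Phi$ contributes a known amount to the sum, so we may assume
it is zero. Pad the vectors with zeros and index them by $[\alpha]\times[\beta]$.
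For $x\in[\alpha]$, let $L_x\in\F_q[X]$ be the Lagrange polynomial of degree
$\alpha-1$ that is $1$ at $x$ and $0$ on the rest of $[\alpha]$. Put
$\tilde u_y=\sum_x u_{x,y}L_x$, define $\tilde z_y,\tilde v_y,\tilde w_y$ likewise,
and let
\[
  Q=\sum_{y\in[\beta]}\Phi(\tilde z_y,\tilde u_y,\tilde v_y,\tilde w_y).
\]
Then $\deg Q<d\alpha$ and $\sum_{x\in[\alpha]}Q(x)=T\bmod q$, which determines $T$.

The verifier picks a secret uniform $\rho\in\F_q$ and maintains the $4\beta$ values
$\tilde z_y(\rho),\tilde u_y(\rho),\tilde v_y(\rho),\tilde w_y(\rho)$. An update
by $\delta$ at position $(x,y)$ adds $\delta L_x(\rho)$ to one of them. At the end
she computes $Q(\rho)$ from these values. The prover sends the $d\alpha$
coefficients of a polynomial $Q'$, supposedly $Q$. As they arrive, $V$ accumulates
$Q'(\rho)$ and $\sum_{x\in[\alpha]}Q'(x)$ in $O(\log q)$ bits. She outputs the
latter if $Q'(\rho)=Q(\rho)$, and rejects otherwise. If $Q'\ne Q$, the test passes
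with probability less than $d\alpha/q<1/3$.
\end{proof}

\subsection{Details of the Scheme}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Assume for now that $2\le c_v\le m$. Set
\[
  t=\lceil\log m\rceil+4,\qquad \ell=t+\lceil\sqrt{c_v}/t\rceil ,
\]
and let $G$ and $W$ be the least members of $\{1,2,4,\dots\}$ with $G\ge2m/\ell$
and $W\ge4\ell^2$. We will hash the support into $G$ groups of $O(\ell)$ items, and
give each group $t$ tables of width $W$. Since $4\le\ell=O(m)$, we have $G\le m$ and
$G=O(m/\ell)$. The following lemma is proved in Section~\ref{sec:hash}.

\begin{lemma}\label{lem:hash}
Let $S\subseteq[n]$ with $|S|\le m$. Independently draw a $t$-wise independent
function $g:[n]\to[G]$ and pairwise independent functions
$h_1,\dots,h_t:[n]\to[W]$. With probability at least $3/4$, there is a
\emph{selector} $\sigma:[G]\to\{1,\dots,t\}$ such that $\sum_b\sigma(b)\le16G$ and,
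for each $b\in[G]$, the function $h_{\sigma(b)}$ is injective on $S\cap g^{-1}(b)$.
\end{lemma}

A \emph{cell} is a triple in $[G]\times\{1,\dots,t\}\times[W]$, so there are
$R=GtW$ cells. Item $i$ \emph{belongs to} the $t$ cells $(g(i),j,h_j(i))$,
$1\le j\le t$. We write $i\in e$ if $i$ belongs to $e$. For each cell $e$, define
\[
  u_e=\sum_{i\in e}f_i,\qquad v_e=\sum_{i\in e}f_i\,i,\qquad
  w_e=\sum_{i\in e}f_i\,i^2 .
\]
Given $\sigma$, call the cells of the form $(b,\sigma(b),y)$ \emph{selected}. Let
$z_e$ be $1$ if $e$ is selected and $0$ otherwise. Finally, put $K=B^k+1$ and
\begin{equation}\label{eq:T}
  T=\sum_e z_e\bigl(u_e^k+K(u_ew_e-v_e^2)\bigr).
\end{equation}
The scheme runs Proposition~\ref{prop:sum} on this sum, as follows.
\begin{enumerate}
\item Before the stream, $P$ draws $g,h_1,\dots,h_t$ and sends them. $V$ stores
them.
\item On update $(i,\delta)$, $V$ gives the sum-check the increments $\delta$,
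$\delta i$ and $\delta i^2$ to $u_e$, $v_e$ and $w_e$, for each of the $t$ cells
$e$ to which $i$ belongs.
\item After the stream, $P$ takes a selector as in Lemma~\ref{lem:hash}, with $S$
the support of the stream, and gives up if there is none. He sends
$\sigma(0),\dots,\sigma(G-1)$ in unary. On reading $\sigma(b)$, $V$ gives the
sum-check the increment $1$ to $z_{(b,\sigma(b),y)}$ for each $y\in[W]$, and then
forgets $\sigma(b)$.
\item $P$ sends the sum-check annotation. If the sum-check returns a value less
than $K$, then $V$ outputs it. Otherwise she rejects.
\end{enumerate}

\noindent\textbf{Soundness and Completeness.}
Fix any $g,h_1,\dots,h_t$ and $\sigma$, honest or not. Each item $i$ belongs to
exactly one selected cell, which we call $H(i)$. Expanding the products shows that
$u_ew_e-v_e^2$ is the sum of $f_if_{i'}(i-i')^2$ over all pairs $i<i'$ belonging to
$e$. Hence
\begin{equation}\label{eq:key}
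  T=\sum_{e\text{ selected}}\Bigl(\sum_{i:\,H(i)=e}f_i\Bigr)^{k}
   \;+\;K\sum_{\substack{i<i'\\H(i)=H(i')}}f_if_{i'}(i-i')^2 .
\end{equation}
Every term is a non-negative integer. If $H$ is injective on the support, the second
sum vanishes and $T=F_k<K$. If it is not, the second sum is at least $1$ and
$T\ge K$. In both cases $0\le T\le U$, where $U=B^k+KB^2n^2$, so
Proposition~\ref{prop:sum} applies.

It follows that $V$ can output a wrong value only when the sum-check does. A fixed
annotation fixes the input to the sum-check independently of $V$'s coins, so this
has probability at most $1/3$. The honest prover finds a selector with probability
at least $3/4$. In that case $H$ is injective on the support, and $V$ outputs $F_k$.

\medskip\noindent\textbf{Analysis of Costs.}
Since $t=O(\mu c_v^{1/4})$, the number of cells is
\[
  R=O(m\ell t)=O\bigl(m(t^2+\sqrt{c_v})\bigr)=O(m\sqrt{c_v}\,\mu^2).
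\]
Take $\beta=\lceil c_v\mu\rceil$ and $\alpha=\lceil R/\beta\rceil=O(mc_v^{-1/2}\mu)$.
The summand in~\eqref{eq:T} has degree at most $d=k+2$, and $U=n^{O(k)}$, so we can
choose $q$ with $\log q=O(k\log n)$. The sum-check therefore uses
\[
  O(k^2mc_v^{-1/2}\mu\log n)\ \text{bits of annotation}\quad\text{and}\quad
  O(kc_v\mu\log n)\ \text{bits of space}.
\]
The other costs fit within these bounds. The selector takes
$O(G)=O(mt/\sqrt{c_v})=O(mc_v^{-1/2}\log n)$ bits of annotation. The hash functions
take $O(t\log n)=O(c_v^{1/4}\mu\log n)$ bits of annotation and of space, and
$c_v^{1/4}\le\min(c_v,\,mc_v^{-1/2})$.

\medskip\noindent\textbf{Other Values of $c_v$.}
For $1<c_v<2$, the scheme for $c_v=2$ meets the stated bounds. For $c_v>m$ we have
$c_v\log_{c_v}m=\Omega(m)$, and $V$ needs no annotation. She maintains the $2m$ sums
$\sum_i f_i\,i^j$, $0\le j<2m$, modulo a prime $p=n^{O(1)}$ larger than $n$ and $B$.
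Two frequency vectors of sparsity $m$ differ in at most $2m$ places, and Vandermonde
matrices are invertible, so these sums determine the frequency vector. She finds it
by exhaustive search and computes $F_k$, using $O((m+k)\log n)$ bits.
\end{proof}

\subsection{Choosing the Selector: Proof of Lemma~\ref{lem:hash}}\label{sec:hash}

Let $S_b=S\cap g^{-1}(b)$. The expected number of ordered $t$-tuples of distinct
elements of $S_b$ is at most $(m/G)^t\le(\ell/2)^t$. If $|S_b|\ge2\ell$, there are at
least $\ell^t$ such tuples, because $t\le\ell$. By Markov's inequality and a union
bound, some group has $|S_b|\ge2\ell$ with probability at most $G2^{-t}\le1/16$.

Fix a $g$ for which no group is this large. For each $b$, each $h_j$ fails to be
injective on $S_b$ with probability at most $\binom{2\ell}{2}/W\le1/2$,
independently over $j$. Let $\sigma(b)$ be the first $j$ that succeeds, or $t$ if
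none does. The probability that some group has no success is at most
$G2^{-t}\le1/16$. Also $\E[\sigma(b)]\le2$, so $\sum_b\sigma(b)>16G$ with
probability at most $1/8$. The three failure probabilities add up to at most $1/4$.
\qed

\section{Lower Bound}\label{sec:lower}

We show that $O(c_a)$ independent copies of the verifier's memory reveal a third of
the items she has seen.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose a scheme uses at most $A=O(c_a)$ bits of annotation and $M=O(c_v)$ bits of
memory. Let $s=m-1$. For an $s$-element set $S\subseteq[n]$ and an item $i\in[n]$,
consider the stream that inserts the elements of $S$ in increasing order and then
inserts $i$. Its $k$th moment is $s-1+2^k$ if $i\in S$, and $s+1$ otherwise. These
values differ because $k\ge2$. Say that $V$ \emph{says yes} if she outputs the first
one.

For each $S$, fix the honest prover's coins so that $V$ says yes with probability at
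least $2/3$ on average over $i\in S$. Since the scheme is online, the annotation
before the last update now depends only on $S$. Let $\mem(S,r)$ be $V$'s memory just
before that update, when her random string is $r$. For a string $\pi$ of at most $A$
bits, let $p_S(i,\pi)$ be the probability over $r$ that she says yes when she
continues from $\mem(S,r)$ with the item $i$ and the final annotation $\pi$. Then:
\begin{enumerate}
\item if $i\notin S$, then $p_S(i,\pi)\le1/3$ for all $\pi$, by soundness;
\item for at least $s/3$ items $i\in S$, some $\pi$ has $p_S(i,\pi)\ge1/2$, by the
choice of coins and Markov's inequality.
\end{enumerate}

Draw independent random strings $r_1,\dots,r_D$, and let $\hat p_S(i,\pi)$ be the
fraction of them on which $V$ says yes. By Hoeffding's inequality,
$|\hat p_S(i,\pi)-p_S(i,\pi)|\ge1/12$ with probability at most $2e^{-D/72}$. There
are fewer than $n2^{A+1}$ pairs $(i,\pi)$. So, for a suitable
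$D=O(A+\log n)=O(c_a)$ and each fixed $S$, all the errors are below $1/12$ with
probability at least $1/2$. By averaging, fix $r_1,\dots,r_D$ so that this holds for
at least half of the sets $S$, and call those sets \emph{good}.

For a good $S$, the set
\[
  S'=\{i\in[n]:\hat p_S(i,\pi)>5/12\text{ for some }\pi\}
\]
is a subset of $S$ with at least $s/3$ elements. It is determined by the $DM$ bits
$\mem(S,r_1),\dots,\mem(S,r_D)$, so it takes at most $2^{DM}$ values. A fixed set of
size $j\le s$ is contained in a fraction
$\prod_{a=0}^{j-1}\frac{s-a}{n-a}\le(s/n)^j$ of all $s$-element sets. Counting the
good sets gives $2^{DM}(s/n)^{s/3}\ge1/2$. Therefore
\[
  DM+1\ \ge\ \frac s3\log\frac ns\ \ge\ \frac m6\log\frac nm ,
\]
and the left side is $O(c_ac_v)$.
\end{proof}

\section{Conclusion}

An online prover can supply a perfect hash function after the stream, provided he
only chooses among cells that the verifier has already sketched. With two-level
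hashing the choice is cheap to describe, and verifying a frequency moment of a
sparse stream becomes a single dense sum-check. Like the original proof, ours uses
non-negative frequencies: without them, the collision terms in~\eqref{eq:key} could
cancel. It also leaves the polynomial gap between the two parts of
Theorem~\ref{thm:main} unchanged.

\end{document}
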